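# A complete Newton summation formula for taut and tense functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paré's Newton series recovers a taut endofunctor of **Set** from its iterated differences only when the functor is finitary. We define differences whose order is a filter and prove that the resulting series recovers every taut functor. The same holds for every tense functor between presheaf categories, and more generally for tense functors into a locally connected topos. No order can be omitted, and local connectedness is necessary. We then determine where the original series converges: it first fails at ℵ₀, at a measurable cardinal, or nowhere. We also characterize soft analytic functors in several variables and replace the lax chain rule by an exact one.

## 1. Introduction

### Previous results

A functor $F:\mathbf{Set}\to\mathbf{Set}$ is *taut* if it preserves inverse images. A natural transformation is *taut* if its naturality squares at monomorphisms are pullbacks [M]. Paré [P1] defines $\Delta F(X)=F(X+1)\setminus FX$. The sets $\Delta^nF(0)$ form a functor on the category $\mathbf{Surj}$ of finite sets and surjections. His main theorem says that this construction has a left adjoint with invertible unit. The counit compares $F$ with its Newton series:
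$$\int^{n\in\mathbf{Surj}}X^n\times\Delta^nF(0)\longrightarrow FX. \tag{1}$$

The strongest related results I know are the following.

* Szawiel and Zawadowski [SZ] identify $[\mathbf{Surj},\mathbf{Set}]$ with the category of *finitary* taut functors.
* Paré [P2, Theorems 5.1 and 5.2] extends the adjunction, with invertible unit, to tense functors $\mathbf{Set}^{\mathbf A}\to\mathbf{Set}^{\mathbf B}$. The functors that it recovers are called *soft analytic*.
* Garner [Ga] identifies *finite-coproduct-preserving* functors from an extensive category to a locally connected topos with functors on a category of ultrafilters.
* *Left exact* set-valued functors are described as directed unions of reduced powers or reduced representables in [B1, AKT].

None of these recovers, for example, the power-set functor or the filter functor. For both, the series (1) gives only the finite power-set functor.

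### New results

The definitions are in Sections 2 and 3. Briefly, an *order* $\mathfrak p$ is a filter of subobjects, and orders form a category $\mathbb O(\mathcal C)$. The reduced power is $X^{\mathfrak p}$, and $\mathsf DF(\mathfrak p)$ is the difference of order $\mathfrak p$ at $0$.

**Theorem A (complete Newton summation).** Let $\mathcal C$ be a category with admissible monomorphisms and let $\mathcal E$ be a locally connected Grothendieck topos. Taking differences is an equivalence
$$\mathsf D:\mathbf{Tense}(\mathcal C,\mathcal E)\simeq[\mathbb O(\mathcal C),\mathcal E],$$
and every tense functor is the sum of its Newton series:
$$FX\cong\int^{\mathfrak p\in\mathbb O(\mathcal C)}X^{\mathfrak p}\cdot\mathsf DF(\mathfrak p).$$

There is no rank or accessibility hypothesis. The theorem covers all taut functors of [P1] and all tense functors of [P2], and both Newton theorems follow by truncation.

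**Theorem B (sharpness).**

1. If $\mathcal E$ is a Grothendieck topos and every tense functor $\mathbf{Set}\to\mathcal E$ is a Newton sum, then $\mathcal E$ is locally connected.
2. For every $\mathfrak p\in\mathbb O(\mathbf{Set})$ there is a taut transformation between non-isomorphic taut functors that is bijective on the coefficients of every order not isomorphic to $\mathfrak p$.

For taut $F$, let the *radius* $\rho(F)$ be the least cardinality of a set at which (1) is not bijective, or $\infty$ if there is none.

**Theorem C (convergence of Paré's series).**

1. The possible radii are exactly $\aleph_0$, the measurable cardinals, and $\infty$.
2. If $\rho=\rho(F)<\infty$, the series misses at least $2^\rho$ elements of $F\rho$, and this bound is attained. In particular, if $|F\mathbb N|<2^{\aleph_0}$, the series converges below the first measurable cardinal, and everywhere if there is none.
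3. $\rho(F)>\aleph_0$ if and only if $F$ preserves reflexive coequalizers.
4. A tense functor $\mathbf{Set}^{\mathbf A}\to\mathbf{Set}^{\mathbf B}$ is soft analytic if and only if it preserves filtered colimits and reflexive coequalizers. The condition on filtered colimits is redundant for all such functors if and only if there is no measurable cardinal.

The other main result of [P1] is an injection $\gamma_X:\Delta G(FX)\times\Delta F(X)\to\Delta[GF](X)$, the lax chain rule.

**Theorem D (exact chain rule).** For taut $F,G:\mathbf{Set}\to\mathbf{Set}$, naturally in $X$,
$$\Delta[GF](X)\cong\int^{\mathfrak q\text{ proper}}(\Delta F(X))^{\mathfrak q}\times\Delta^{\mathfrak q}G(FX).$$
The map $\gamma_X$ is the coprojection of the term of order $1$. It is bijective if and only if the functor $Y\mapsto GY\setminus G\emptyset$ preserves coproducts indexed by the set $\Delta F(X)$.

Proposition 6 also finds all radii for series with infinite cardinal orders. Proposition 8 gives the chain rule for all orders and in several variables.

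### Borrowed ideas

Support filters go back to Trnková [T], and their relation to tautness appears in [M, Gu]. Categories of filters and germs come from [KR, B2]. The proof of Theorem A follows the pattern of Garner's ultrafilter argument [Ga]. The almost-disjoint counting in C(2) is a technique of Koubek [K]. The link between coequalizers and measurable cardinals is due, for exact functors, to Trnková and Blass [T, B1].

We assume choice and fix a universe in order to form large functor categories. "Set" and "cardinal" mean small ones. A *measurable* cardinal is an uncountable $\kappa$ carrying a nonprincipal $\kappa$-complete ultrafilter.

## 2. Orders

A *category with admissible monomorphisms* is a locally small category $\mathcal C$ with a class of monomorphisms such that:

* the class contains the isomorphisms and is closed under composition;
* pullbacks of its members along arbitrary maps exist and belong to the class;
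* the admissible subobjects of each object $A$ form a set $\operatorname{Sub}A$.

Thus $\operatorname{Sub}A$ is a meet-semilattice. One example is any well-powered category with pullbacks, with all monomorphisms. Another is any extensive category, with the coproduct injections. In a presheaf category we use the coproduct injections, as in [P2].

Let $\mathcal E$ be a Grothendieck topos. A functor $F:\mathcal C\to\mathcal E$ is *tense* if it sends admissible monomorphisms to complemented monomorphisms and preserves their pullbacks along arbitrary maps. A transformation is *tense* if its naturality squares at admissible monomorphisms are pullbacks. These form the category $\mathbf{Tense}(\mathcal C,\mathcal E)$. For endofunctors of $\mathbf{Set}$, tense means taut. For $U\in\operatorname{Sub}A$ we regard $FU$ as a subobject of $FA$.

A *filter on $A$* is an upward closed subset $\mathfrak p\subseteq\operatorname{Sub}A$ that contains $A$ and is closed under binary meets. The improper filter $\operatorname{Sub}A$ is allowed. Write $\operatorname{Fil}A$ for the set of filters on $A$. The *reduced power* is
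$$X^{\mathfrak p}=\operatorname*{colim}_{U\in\mathfrak p}\mathcal C(U,X).$$
Its elements are *germs*: maps $f:U\to X$ with $U\in\mathfrak p$, identified when they agree on a member of $\mathfrak p$. The image filter
$$f_*\mathfrak p=\{V\in\operatorname{Sub}X:f^{-1}V\in\mathfrak p\}$$
depends only on the germ of $f$.

An *order* is a pair $(A,\mathfrak p)$, usually written $\mathfrak p$. A morphism $(A,\mathfrak p)\to(B,\mathfrak q)$ is a germ $f\in B^{\mathfrak p}$ with $f_*\mathfrak p=\mathfrak q$. Given such an $f$ and a map $g:V\to X$ with $V\in\mathfrak q$, the composite $gf$ is defined on $f^{-1}V\in\mathfrak p$, and $(gf)_*\mathfrak p=g_*\mathfrak q$. So orders form a category $\mathbb O=\mathbb O(\mathcal C)$. Sorting germs by their image filters gives
$$X^{\mathfrak p}=\coprod_{\mathfrak q\in\operatorname{Fil}X}\mathbb O(\mathfrak p,\mathfrak q),\qquad\text{naturally in }\mathfrak p. \tag{2}$$

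**Lemma 1.** Let $m:U\to X$ be admissible. Then $m_*$ is a bijection from $\operatorname{Fil}U$ onto $\{\mathfrak q\in\operatorname{Fil}X:U\in\mathfrak q\}$. Each $m:\mathfrak p\to m_*\mathfrak p$ is invertible in $\mathbb O$.

*Proof.* The admissible subobjects of $U$ are those of $X$ that lie below $U$, and $m_*\mathfrak p=\{V:V\wedge U\in\mathfrak p\}$. The inverse of $m_*$ therefore sends $\mathfrak q$ to $\{V\le U:V\in\mathfrak q\}$. The inverse of the morphism $m$ is the germ of $\mathrm{id}_U$, regarded as a partial map from $X$ to $U$. ∎

Every object $A$ gives an order $[A]=(A,\{A\})$, with $X^{[A]}=\mathcal C(A,X)$. The morphisms $[A]\to[B]$ are the maps that factor through no proper admissible subobject of $B$. In $\mathbf{Set}$ these are the surjections. In a presheaf category they are the maps that are surjective on connected components.

## 3. Proof of Theorem A

### Newton sums

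For now let $\mathcal E$ be any Grothendieck topos. For $G:\mathbb O\to\mathcal E$ define the *Newton sum*
$$\mathsf NG(X)=\coprod_{\mathfrak q\in\operatorname{Fil}X}G(\mathfrak q).$$
A map $f:X\to Y$ acts on the summand $G(\mathfrak q)$ by $G(f:\mathfrak q\to f_*\mathfrak q)$. By (2) and the co-Yoneda lemma,
$$\int^{\mathfrak p}X^{\mathfrak p}\cdot G(\mathfrak p)\cong\coprod_{\mathfrak q\in\operatorname{Fil}X}\int^{\mathfrak p}\mathbb O(\mathfrak p,\mathfrak q)\cdot G(\mathfrak p)\cong\mathsf NG(X). \tag{3}$$
Here the dot denotes a copower. In particular the coend exists, even when $\mathbb O$ is large. On the copy of $G(\mathfrak p)$ indexed by a germ $g$, the isomorphism is $G(g:\mathfrak p\to g_*\mathfrak p)$. Hence (3) is natural in $X$.

**Lemma 2.** For $U\in\operatorname{Sub}X$, the map $\mathsf NG(U)\to\mathsf NG(X)$ is an isomorphism onto $\coprod_{\mathfrak q\ni U}G(\mathfrak q)$. The construction $\mathsf N$ is a functor $[\mathbb O,\mathcal E]\to\mathbf{Tense}(\mathcal C,\mathcal E)$.

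*Proof.* The first assertion follows from Lemma 1, and it shows that $\mathsf NG(U)$ is complemented.

Coproducts in $\mathcal E$ are disjoint and stable under pullback. So for $f:X\to Y$ and $V\in\operatorname{Sub}Y$, the inverse image of $\mathsf NG(V)$ is the sum of those $G(\mathfrak q)$ with $V\in f_*\mathfrak q$. This condition says $f^{-1}V\in\mathfrak q$, so the inverse image is $\mathsf NG(f^{-1}V)$.

A transformation $G\to G'$ acts summand by summand. It therefore pulls $\mathsf NG'(U)$ back to $\mathsf NG(U)$. ∎

### Differences

For tense $F$ and a filter $\mathfrak p$ on $A$, define the *coefficient*
$$\mathsf DF(\mathfrak p)=\bigcap_{U\in\mathfrak p}FU\ \cap\bigcap_{U\in\operatorname{Sub}A\setminus\mathfrak p}(FA\setminus FU)\ \subseteq FA.$$
In $\mathbf{Set}$, $\mathsf DF([n])$ consists of the elements of $Fn$ that come from no proper subset of $n$. This is Paré's description of $\Delta^nF(0)$.

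Now assume that $\mathcal E$ is locally connected, meaning that every object is a coproduct of connected objects. By an *element* of an object we mean a map into it from a connected object. Factorization through a subobject can be tested on elements. Every element lies in exactly one of a complemented subobject and its complement. The *support* of an element $x$ of $FA$ is
$$\sigma(x)=\{U\in\operatorname{Sub}A:x\text{ lies in }FU\}.$$

**Lemma 3.** Let $F$ be tense.

1. $\sigma(x)$ is a filter, and $x$ lies in $\mathsf DF(\mathfrak p)$ exactly when $\sigma(x)=\mathfrak p$.
2. $\sigma(Ff(x))=f_*\sigma(x)$ for every $f:A\to B$.
3. $\sigma(t_Ax)=\sigma(x)$ for every tense $t:F\to F'$.
4. $FA=\coprod_{\mathfrak p\in\operatorname{Fil}A}\mathsf DF(\mathfrak p)$.

*Proof.* Tenseness gives
$$F(U\wedge V)=FU\cap FV,\qquad (Ff)^{-1}(FV)=F(f^{-1}V),\qquad t_A^{-1}(F'U)=FU.$$
These identities and the definition of $\mathsf DF$ prove the first three statements.

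Distinct filters disagree on some $U$, so their coefficients are disjoint. By the first statement, each connected component of $FA$ lies in some coefficient. This proves the fourth. ∎

Let $f:U\to B$ represent a morphism $\mathfrak p\to\mathfrak q$. An element of $\mathsf DF(\mathfrak p)$ lies in $FU$, where its support is the restriction of $\mathfrak p$ to $U$. By Lemma 3(2), its image under $Ff$ has support $\mathfrak q$. Thus $Ff$ restricts to a map
$$\mathsf DF(\mathfrak p)\to\mathsf DF(\mathfrak q).$$
This map is unchanged when $U$ is shrunk within $\mathfrak p$, so it depends only on the germ. It respects identities. It respects composition because $U$ can be shrunk until $f$ lands in the domain of the next germ. Together with Lemma 3(3), this gives a functor
$$\mathsf D:\mathbf{Tense}(\mathcal C,\mathcal E)\to[\mathbb O,\mathcal E].$$

Lemma 3(4) gives an isomorphism $\mathsf{ND}F(X)\to FX$. It is natural in $X$ and in $F$, because the maps on the summands are by definition restrictions of $Ff$ and $t_X$.

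By Lemma 2, elements of the summand $G(\mathfrak p)$ of $\mathsf NG(A)$ have support $\mathfrak p$. Hence $\mathsf{DN}G(\mathfrak p)=G(\mathfrak p)$, naturally in $G$. By the definition of $\mathsf NG$, this identification commutes with germs of everywhere defined maps. Every morphism of $\mathbb O$ has the form $f\circ m^{-1}$, with $f$ everywhere defined and $m$ as in Lemma 1. So the identification commutes with all morphisms.

Thus $\mathsf{ND}\cong\mathrm{Id}$ and $\mathsf{DN}\cong\mathrm{Id}$. With (3), this proves Theorem A. ∎

**Examples.** The filter functor has a one-element coefficient at every order. The power-set functor has one at each principal filter, and its other coefficients are empty. The ultrafilter functor has one at each ultrafilter, and its other coefficients are empty. By (2), the reduced power $(-)^{\mathfrak p}$ is the Newton sum of $\mathbb O(\mathfrak p,-)$.

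**Corollary 4 (truncation).** Let $i:\mathbb K\to\mathbb O$ be the inclusion of a small full subcategory. Then $F\mapsto\mathsf DF\circ i$ has a left adjoint with invertible unit, namely
$$G\longmapsto\mathsf N\operatorname{Lan}_iG=\int^{\mathfrak p\in\mathbb K}(-)^{\mathfrak p}\cdot G(\mathfrak p).$$
Its counit at $X$ is the coproduct, over $\mathfrak q\in\operatorname{Fil}X$, of the maps
$$\operatorname{Lan}_i(\mathsf DF\circ i)(\mathfrak q)\to\mathsf DF(\mathfrak q).$$
Such a map is invertible whenever $\mathfrak q$ is isomorphic to an object of $\mathbb K$.

*Proof.* Compose Theorem A with the adjunction $\operatorname{Lan}_i\dashv i^*$, whose unit is invertible because $i$ is fully faithful. The coend formula follows from (2), and the last assertion from a triangle identity. ∎

Taking the orders $[n]$ in $\mathbf{Set}$ gives the main theorem of [P1]. Taking the orders $[Q]$ in $\mathbf{Set}^{\mathbf A}$, with $Q$ a finite sum of representables, gives the Newton theorems of [P2]. In both cases the soft analytic functors are, up to isomorphism, the values of the left adjoint. Equivalently, they are the functors at which the counit is invertible.

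## 4. Proof of Theorem B

**(1)** Write $\mathcal B(E)$ for the Boolean algebra of complemented subobjects of $E\in\mathcal E$. It is represented by $2=1+1$. For a set $X$, let $\Phi X\subseteq\prod_{U\subseteq X}2$ be the equalizer that represents
$$E\longmapsto\{h:\mathcal PX\to\mathcal B(E)\mid h\text{ preserves binary meets and the top}\}.$$
Make $\Phi$ a functor by $\Phi f(h)=h\circ f^{-1}$.

For $U\subseteq X$, the map $h\mapsto h(-\cap U)$ identifies maps $E\to\Phi U$ with those $h:E\to\Phi X$ for which $h(U)=E$. So $\Phi U\to\Phi X$ is the pullback of $\top:1\to2$ along the projection $\pi_U$, and is therefore complemented. Since $\pi_V\circ\Phi f=\pi_{f^{-1}V}$, the functor $\Phi$ is tense.

Fix $E\in\mathcal E$ and take $X=\mathcal B(E)$. Define
$$h(U)=\begin{cases}\bigwedge_{b\in X\setminus U}b&\text{if }X\setminus U\text{ is finite},\\0&\text{otherwise.}\end{cases}$$
This preserves binary meets and the top, so it defines a map $h:E\to\Phi X$. For each $b\in\mathcal B(E)$, the inverse image of $\Phi(X\setminus\{b\})$ under $h$ is $b$.

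By hypothesis $\Phi\cong\mathsf NG$ for some $G$. By Lemma 2, $\Phi X$ is then a coproduct in which each summand is contained in, or disjoint from, each $\Phi U$. Pull this decomposition back along $h$. We obtain $E=\coprod_{\mathfrak q}E_{\mathfrak q}$, where each $E_{\mathfrak q}$ is contained in, or disjoint from, each $b\in\mathcal B(E)$.

A complemented subobject of $E_{\mathfrak q}$ is one such $b$, so it is $0$ or $E_{\mathfrak q}$. Hence every nonzero $E_{\mathfrak q}$ is connected, and $\mathcal E$ is locally connected.

**(2)** Every morphism $f:\mathfrak p\to\mathfrak q$ of $\mathbb O(\mathbf{Set})$ is epic. Indeed, if $gf=g'f$, the set on which $g$ and $g'$ agree has its inverse image in $\mathfrak p$, so it belongs to $\mathfrak q$.

It follows that if $gf$ is invertible, then $f$ is both split monic and epic, and hence invertible. So the non-invertible morphisms out of $\mathfrak p$ form a proper subfunctor $S$ of $Y=\mathbb O(\mathfrak p,-)$.

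The codiagonal $Y+_SY\to Y$ is bijective at every $\mathfrak q\not\cong\mathfrak p$, because there $S(\mathfrak q)=Y(\mathfrak q)$. The functor $Y+_SY$ is a union of two proper subfunctors. The functor $Y$ is not, since it is generated by the identity. So the two are not isomorphic. Apply the equivalence $\mathsf N$, noting that every natural isomorphism is taut. ∎

## 5. Convergence of truncated series

Let $F:\mathbf{Set}\to\mathbf{Set}$ be taut and let $\lambda$ be an infinite cardinal. Truncate the Newton series to the orders $[\alpha]$, for cardinals $\alpha<\lambda$. Let $\rho_\lambda(F)$ be the least cardinality at which the counit is not bijective, or $\infty$. Thus $\rho=\rho_{\aleph_0}$.

Call a filter *$\lambda$-small* if it is generated by a single set of cardinality less than $\lambda$. A filter is $\aleph_0$-small exactly when it contains a finite set. An element with such a support is called *finitely supported*.

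**Lemma 5.** The counit of the truncated series is injective, and its image consists of the elements with $\lambda$-small support. It is bijective at $X$ exactly when $|X|<\rho_\lambda(F)$.

*Proof.* By Lemma 1, a $\lambda$-small filter is isomorphic to some $[\alpha]$ with $\alpha<\lambda$. No other filter receives a morphism from such an order, since $f_*[\alpha]$ is generated by the image of $f$. So the Kan extension in Corollary 4 is empty at all other filters. This proves the first assertion. The second follows because images under injections preserve and reflect $\lambda$-smallness. ∎

A filter is *$\kappa$-complete* if it is closed under intersections of fewer than $\kappa$ members. A set is *positive* if its complement is not in the filter. The filter is *$\lambda$-saturated* if there are no $\lambda$ pairwise disjoint positive sets.

**Proposition 6.** A cardinal $\kappa$ equals $\rho_\lambda(F)$ for some taut $F$ if and only if one of the following holds:

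* (a) $\kappa<\lambda$, and $\kappa$ is infinite and regular;
* (b) $\kappa=\lambda$;
* (c) $\kappa>\lambda$, and $\kappa$ carries a proper, $\kappa$-complete, $\lambda$-saturated filter containing all cofinite sets.

In each case $F$ can be taken to be the reduced power by a filter on $\kappa$.

*Proof.* Call a filter on $\kappa$ *critical* if it is not $\lambda$-small, but its image under every map to a set of smaller cardinality is $\lambda$-small. A critical filter is proper, and its cardinal $\kappa$ is infinite.

If $\rho_\lambda(F)=\kappa$, the support of any missed element of $F\kappa$ is critical, by Lemmas 3 and 5. Conversely, let $\mathfrak p$ be critical. Its germs extend to total maps because it is proper, and the support of $f\in X^{\mathfrak p}$ is $f_*\mathfrak p$. So $\rho_\lambda((-)^{\mathfrak p})=\kappa$. It remains to decide which cardinals carry a critical filter.

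We use the following observation.

> (∗) If $\mathfrak p$ is $\kappa$-complete and $f:\kappa\to Y$ with $|Y|<\kappa$, then $f_*\mathfrak p$ is generated by $\{y:f^{-1}(y)\text{ is positive}\}$.

Indeed, this set is the intersection of those sets $Y\setminus\{y\}$ that belong to $f_*\mathfrak p$. It therefore belongs to $f_*\mathfrak p$ and is contained in every member.

*Critical filters are $\kappa$-complete.* Suppose not. Take the least cardinal $\mu<\kappa$ for which some family $(U_\alpha)_{\alpha<\mu}$ in $\mathfrak p$ has intersection $U\notin\mathfrak p$. Then $\mu$ is infinite. Define $f:\kappa\to\mu+1$ by sending $a\notin U$ to the least $\alpha$ with $a\notin U_\alpha$, and sending $U$ to $\mu$. By minimality,
$$f^{-1}[\alpha,\mu]=\bigcap_{\beta<\alpha}U_\beta\in\mathfrak p\qquad(\alpha<\mu).$$
By criticality $f_*\mathfrak p$ is principal, so it contains $\bigcap_{\alpha<\mu}[\alpha,\mu]=\{\mu\}$. Thus $U\in\mathfrak p$, a contradiction.

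*The case $\kappa<\lambda$.* If $\kappa$ is singular, a $\kappa$-complete filter is closed under intersections of $\kappa$ members, by grouping them into $\operatorname{cf}\kappa$ smaller blocks. Such a filter on $\kappa$ is principal, hence $\lambda$-small, hence not critical. If $\kappa$ is infinite and regular, the filter $\{U:|\kappa\setminus U|<\kappa\}$ is nonprincipal and $\kappa$-complete. It is critical by (∗).

*The case $\kappa=\lambda$.* The filter $\{\kappa\}$ is critical.

*The case $\kappa>\lambda$.* A filter as in (c) is nonprincipal, and is critical by (∗).

Conversely, let $\mathfrak p$ be critical. Any $\lambda$ disjoint positive sets can be enlarged to a partition of $\kappa$. This would give $f:\kappa\to\lambda$ with $f_*\mathfrak p=\{\lambda\}$, which is not $\lambda$-small. So $\mathfrak p$ is $\lambda$-saturated.

The set $K=\bigcap\mathfrak p$ consists of the points whose singletons are positive, so $|K|<\lambda$. Since $\mathfrak p$ is not $\lambda$-small, $K\notin\mathfrak p$. The filter $\{V:V\cup K\in\mathfrak p\}$ is therefore proper. It is $\kappa$-complete and contains the complement of every point. It contains $\mathfrak p$, so it is also $\lambda$-saturated. ∎

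### Proof of Theorem C

**(1)** The identity functor has radius $\infty$. Apply Proposition 6 with $\lambda=\aleph_0$. Case (a) is empty, and every measurable cardinal satisfies (c).

Conversely, take a filter as in (c). Some positive set $P$ cannot be split into two positive sets, since repeated splitting would otherwise produce infinitely many disjoint positive sets. Then
$$\{V:P\setminus V\text{ is not positive}\}$$
is a nonprincipal $\kappa$-complete ultrafilter. So $\kappa$ is measurable.

**(2)** Choose $x\in F\rho$ that is not finitely supported. Its support contains no set of cardinality less than $\rho$, because the series converges at such sets.

Let $T$ be the set of binary sequences of length less than $\rho$. We have $|T|=\rho$ by (1), since measurable cardinals are strongly inaccessible [J, Chapter 10]. For $b\in2^\rho$ define an injection $f_b:\rho\to T$ by $f_b(\alpha)=b|_\alpha$. None of the elements $Ff_b(x)$ is finitely supported.

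These elements are pairwise distinct. If $Ff_b(x)=Ff_c(x)$, then by Lemma 3(2),
$$f_b^{-1}(\operatorname{im}f_c)=\{\alpha:b|_\alpha=c|_\alpha\}\in\sigma(x).$$
For $b\ne c$ this set has cardinality less than $\rho$, which is impossible. So the series misses at least $2^\rho$ elements of $FT\cong F\rho$.

The reduced powers of Proposition 6 satisfy $|F\rho|\le\rho^\rho=2^\rho$, so the bound is attained. The final assertion of C(2) now follows from C(1).

**(3)** Suppose $F$ preserves reflexive coequalizers. Let $R=\{(m,n)\in\mathbb N^2:|m-n|\le1\}$. Its projections $d,e:R\rightrightarrows\mathbb N$ form a reflexive pair with coequalizer $1$. Both have finite fibres. So for $z\in FR$, if one of $z$, $Fd(z)$, $Fe(z)$ is finitely supported, then all three are.

Let $x\in F\mathbb N$ and let $c:\mathbb N\to\mathbb N$ be constant. The elements $x$ and $Fc(x)$ have the same image in $F1$. They are therefore joined by a finite chain of identifications $Fd(z)\sim Fe(z)$. Since $Fc(x)$ is finitely supported, so is $x$. Hence $\rho(F)>\aleph_0$.

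Conversely, suppose $\rho(F)>\aleph_0$. By Theorem A, $F$ is a pointwise colimit of functors $(-)^{\mathfrak p}$ with $\mathsf DF(\mathfrak p)\ne\emptyset$, indexed by the opposite of the category of elements of $\mathsf DF$. Colimits commute with colimits, so it suffices to treat each such $(-)^{\mathfrak p}$. Every element of $F\mathbb N$ is finitely supported. By Lemma 3(2), every $\mathbb N$-valued germ on $\mathfrak p$ is therefore bounded on a member of $\mathfrak p$.

Let $q:X\to Q$ be the coequalizer of a reflexive pair $R\rightrightarrows X$, viewed as a graph with vertex set $X$. The map $q^{\mathfrak p}$ is onto because $q$ splits.

Suppose two germs have the same image under $q^{\mathfrak p}$. Represent them by $f,g:U\to X$ with $qf=qg$. For $a\in U$, let $n(a)$ be the length of a shortest zigzag from $f(a)$ to $g(a)$. After shrinking $U$, we may assume $n(a)\le n$ for a fixed $n$. By inserting reflexive loops, choose for every $a$ a zigzag of length $2n$ whose edges point alternately forward and backward. Together these form a zigzag from $f$ to $g$ in $R^{\mathfrak p}\rightrightarrows X^{\mathfrak p}$. So $q^{\mathfrak p}$ is the coequalizer.

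**(4)** If $Q$ is a finite sum of representables, then $\mathbf{Set}^{\mathbf A}(Q,-)$ is a finite product of evaluation functors. It therefore preserves filtered colimits and reflexive coequalizers. So does every soft analytic functor, being a colimit of copowers by these functors.

Conversely, let $F$ be tense, and let $\epsilon:\bar F\to F$ be the counit of Corollary 4 for the orders $[Q]$. Every filter on a finite sum of representables is generated by a subsum, so it is isomorphic to one of these orders. By Corollary 4, $\epsilon$ is invertible at finite sums of representables.

An arbitrary sum of representables $Q_I=\coprod_{i\in I}Q_i$ is the filtered colimit of its finite subsums. If $F$ preserves these particular colimits, then $\epsilon$ is invertible at every $Q_I$. Every presheaf is a reflexive coequalizer of such sums. So if $F$ also preserves reflexive coequalizers, $\epsilon$ is invertible everywhere. This proves the characterization.

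Now suppose that there is no measurable cardinal and that $F$ is tense and preserves reflexive coequalizers. For each $b\in\mathbf B$, the functor $I\mapsto F(I\cdot1)(b)$ is taut and preserves reflexive coequalizers. By (1) and (3), its radius is $\infty$.

Take $x\in F(Q_I)(b)$. Its image under the map induced by $Q_I\to I\cdot1$ lies in $F(J\cdot1)(b)$ for some finite $J\subseteq I$. By tenseness, $x\in F(Q_J)(b)$. Thus $F(Q_I)$ is the directed union of the $F(Q_J)$, and the preceding argument shows that $F$ is soft analytic.

Finally, if $\kappa$ is measurable, (1) gives a taut functor of radius $\kappa$. It preserves reflexive coequalizers by (3), but it is not soft analytic. ∎

## 6. Difference operators and the exact chain rule

Let $\mathcal C$ be extensive, with the coproduct injections as admissible monomorphisms. Let $\mathcal E$ be locally connected. For tense $F$, the functor $F(X+-)$ is tense. For an order $(A,\mathfrak p)$, define
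$$\Delta^{\mathfrak p}F(X)=\mathsf D[F(X+-)](\mathfrak p)\subseteq F(X+A).$$
Thus $\Delta^{\mathfrak p}F(0)=\mathsf DF(\mathfrak p)$. In $\mathbf{Set}$, $\Delta^{[1]}$ is Paré's $\Delta$, and $\Delta^{[A]}$ is his operator $D_A$.

We have $\operatorname{Sub}(A+B)=\operatorname{Sub}A\times\operatorname{Sub}B$ and $U+V=(U+B)\wedge(A+V)$. So every filter on $A+B$ is uniquely of the form
$$\mathfrak p+\mathfrak q=\{U+V:U\in\mathfrak p,\ V\in\mathfrak q\}.$$

**Proposition 7.** Each $\Delta^{\mathfrak p}F$ is a tense functor, and $\Delta^{\mathfrak p}\Delta^{\mathfrak q}F\cong\Delta^{\mathfrak p+\mathfrak q}F$. Naturally in $X$ and $Y$,
$$F(X+Y)\cong\int^{\mathfrak p}Y^{\mathfrak p}\cdot\Delta^{\mathfrak p}F(X). \tag{4}$$

*Proof.* For $f:X\to X'$, the transformation $F(f+-)$ is tense, because $(f+A)^{-1}(X'+U)=X+U$. So Theorem A gives functoriality in $X$ and the isomorphism (4).

By Lemma 3(4), $\Delta^{\mathfrak p}F$ is a summand of the tense functor $F(-+A)$. It is therefore tense, since coproducts in $\mathcal E$ are disjoint and stable under pullback.

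Let an element of $F(X+A+B)$ have support $\mathfrak r+\mathfrak s+\mathfrak t$. It lies in $\Delta^{\mathfrak q}F(X+U)$ exactly when $\mathfrak t=\mathfrak q$ and $U\in\mathfrak s$. So it lies in $\Delta^{\mathfrak p}\Delta^{\mathfrak q}F(X)$ exactly when $\mathfrak s=\mathfrak p$ and $\mathfrak t=\mathfrak q$. This is also the condition for lying in $\Delta^{\mathfrak p+\mathfrak q}F(X)$. ∎

The next result is a functorial Faà di Bruno formula. For finite differences of ordinary functions, see [DT, H].

**Proposition 8.** Let $F:\mathcal C\to\mathcal D$ be a functor between extensive categories that preserves coproduct injections and their pullbacks. Let $G:\mathcal D\to\mathcal E$ be tense. Fix $X$ and an order $(A,\mathfrak p)$, and put $W_U=F(X+U)\setminus FX$ for $U\in\operatorname{Sub}A$. Then
$$\Delta^{\mathfrak p}[GF](X)=\coprod_{\substack{\mathfrak q\in\operatorname{Fil}W_A\\ \{U\,:\,W_U\in\mathfrak q\}=\mathfrak p}}\Delta^{\mathfrak q}G(FX).$$

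*Proof.* By Lemma 3(4),
$$GF(X+A)=G(FX+W_A)=\coprod_{\mathfrak q\in\operatorname{Fil}W_A}\Delta^{\mathfrak q}G(FX).$$
An element of the summand indexed by $\mathfrak q$ lies in $GF(X+U)=G(FX+W_U)$ exactly when $W_U\in\mathfrak q$. Its support for the functor $GF(X+-)$ is therefore $\{U:W_U\in\mathfrak q\}$. ∎

### Proof of Theorem D

Put $Z=FX$ and $W=\Delta F(X)$, so that $F(X+1)=Z+W$ naturally in $X$. Apply (4) to $G(Z+W)$. In $\mathbb O(\mathbf{Set})$ there are no morphisms, in either direction, between proper and improper filters. So the coend splits into two parts. The improper part is $GZ$, and removing it gives the formula.

Paré's map sends $(y,w)$ to $G(\mathrm{id}_Z+w)(y)$, where $w:1\to W$. This is the coprojection at the order $[1]$. It maps bijectively onto the summands in Proposition 8 that are indexed by principal ultrafilters on $W$.

Write $\bar GY=GY\setminus G\emptyset$ for the subfunctor of elements with proper support. If $W=\emptyset$, both sides of $\gamma_X$ are empty, and $\bar G$ preserves the empty coproduct. So assume $W\neq\emptyset$. Then $\gamma_X$ is bijective exactly when
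$$G(Z+W)=\bigcup_{w\in W}G(Z+\{w\}). \tag{5}$$

Suppose $\bar G$ preserves $W$-indexed coproducts. Write $Z+W$ as a $W$-indexed coproduct by adjoining $Z$ to one point of $W$. Then (5) follows.

Conversely, assume (5) and let $y\in\bar G(\coprod_wY_w)$. Let $g:\coprod_wY_w\to Z+W$ send $Y_w$ to $w$. By (5), $Gg(y)\in G(Z+\{w\})$ for some $w$. Tautness gives $y\in GY_w$. So the subsets $\bar GY_w$ cover $\bar G(\coprod_wY_w)$. They are disjoint, because a proper filter cannot contain two disjoint sets. Hence $\bar G$ preserves this coproduct. ∎

For example, take $F=G=(-)^2$ and $|X|=n$. Then $|W|=2n+1$, $\Delta^2G=2$ and $\Delta^3G=0$. So the lax chain rule misses exactly $2\binom{2n+1}{2}=4n^2+2n$ elements, in agreement with the computation in [P1].
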